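# The minimax tracking law of feedback optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A feedback optimizer steers a stable plant to the minimizer $S(d)$ of a steady-state problem while an unmeasured disturbance $d$ drifts. It knows the steady-state map of the plant but not its dynamics. We determine, for each optimization problem and up to universal constants, the best tracking error that any controller can guarantee. The error is $\omega(R)$, where $R^2=\sigma\tau\,\omega(R)$. Here $\omega$ is the modulus of continuity of $S$, $\sigma$ is the speed of the disturbance, and $\tau$ is the integrated step-response error of the plant. No convexity, rank condition or constraint qualification is assumed. Error proportional to $\sigma$ is possible exactly when $S$ is Lipschitz. For strongly convex costs with convex constraints, the sharp worst-case order is $(\sigma\tau)^{1/3}$. A single controller that knows nothing about the dynamics attains the law on every stable linear plant.

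## 1. Introduction

Colombino, Dall'Anese and Bernstein [1] showed that a primal–dual flow, in feedback with a stable linear plant, can track the solution of a time-varying constrained problem using only the steady-state gain. Their work raises a basic question: *how well can the optimum be tracked with this information, by any method?*

### Best previous results

* **Upper bounds.** The exponential tracking guarantee of [1] holds under time-scale separation when the gain to the constrained outputs has full row rank. This condition fails in their own power-flow example, and they leave its role open. Without it, [1] and [2] track a regularized, hence biased, optimizer. For nonlinear plants and nonconvex problems, [3] proves local input-to-state stability under strong regularity.
* **Time-scale separation.** It can be removed under structural conditions [4], or with a dynamic model of the plant [5]. Exact tracking has been obtained with an internal model of the disturbance [6].
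* **Lower bounds.** Those known to us concern first-order algorithms without plant dynamics [7, 8]. They measure the cost of limited computation, and do not restrict general controllers.
* **The rank condition.** Without a plant, [9] proves global convergence of proximal primal–dual flows, and shows that a range condition is needed for global exponential stability.

### What is new

1. We prove matching upper and lower bounds over **all** controllers, for **each** problem (Theorem 1). The upper bound is global and covers nonlinear plants. The lower bound needs only a four-state linear perturbation of any given plant.
2. The optimum is attained without knowing the disturbance speed (Theorem 3). For linear plants it is also attained without knowing anything about the dynamics (Theorem 4).
3. We characterize when linear tracking bounds are possible and prove a sharp cube-root law for convex constraints. A filtered gradient flow attains that law (Section 5).
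4. The controller of [1] does not need the rank condition to converge. Without it, however, its error can be of order $\sqrt\sigma$ when order $\sigma$ is achievable (Theorem 9).

Several ideas are borrowed. Expressing a minimax rate through a modulus of continuity follows Donoho and Liu [10]. Our controllers adapt Lepskii's choice of scale [11] to a closed loop, and are related to robust differentiators [12]. Feeding back a disturbance estimate is the principle of internal model control [13].

## 2. Setting and main theorem

Norms are Euclidean.

**The problem.** Disturbances lie in a closed convex set $D\subseteq\mathbb R^p$. The desired input is a known map $S:D\to\mathbb R^{n_u}$, typically

$$S(d)\in\arg\min_u\ F(u)+G(\pi(u)+d).$$

Here $\pi$ is the known steady-state map, and $F,G$ may encode constraints by taking the value $+\infty$. Put

$$\omega(r)=\sup\{|S(a)-S(b)|:\ a,b\in D,\ |a-b|\le r\}.$$

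We assume only that $S$ is Borel and $0<\omega(1)<\infty$. In particular, $S$ may be discontinuous.

**The plant.** The measured output is

$$y(t)=\pi(u(t))+d(t)+e(t)+n(t).\tag{1}$$

The disturbance $d:[0,\infty)\to D$ is $\sigma$-Lipschitz. The noise satisfies $|n|\le\nu$, and may include a bounded error in $\pi$.

A *plant*, with its unknown initial state, is a causal map from $u$ to a locally integrable transient $e$. It has *lag at most $\tau$* if there is a kernel $k\ge0$ with $\int_0^\infty k\le\tau$ such that, for every right-continuous input of locally bounded variation,

$$|e(t)|\le e_0(t)+\int_{(0,t]}k(t-s)\,|du(s)|\tag{2}$$

with some bounded $e_0(t)\to0$.

An *LTI plant* is $\dot x=Ax+Bu$, $y=Cx+d+n$, with $A$ Hurwitz. Then $\pi(u)=\Pi u$ with $\Pi=-CA^{-1}B$, and $e=C(x+A^{-1}Bu)$. Inequality (2) holds with $k(t)=\|Ce^{At}A^{-1}B\|$, the norm of the step-response error. For these plants, "lag" means the integral of this kernel.

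Contracting nonlinear plants with Lipschitz equilibrium and output maps also satisfy (2). A disturbance $w$ entering the state equation, as in [1], fits (1) with $d=\Pi_ww$ and $\nu=O(\sup|\dot w|)$.

**The controller.** A controller is any rule that generates $u$ from $y$. It may be nonlinear, time-varying or adaptive, and may use unlimited computation. We require that the loop have a solution on $[0,\infty)$ with $u$ measurable and locally bounded. The *tracking error* of a solution is

$$\limsup_{t\to\infty}|u(t)-S(d(t))|.$$

Let $\mathcal E(\sigma,\tau,\nu)$ be the infimum over controllers of the worst tracking error. The worst case is over plants of lag at most $\tau$, admissible $d$ and $n$, and solutions. Throughout, $\tau>0$.

**The critical radius.** Since $D$ is convex, $\omega$ is nondecreasing and subadditive. Hence

$$\omega(\lambda r)\le\lceil\lambda\rceil\,\omega(r)\qquad(\lambda>0).\tag{3}$$

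Define $R=\sup\{r\ge0:r^2\le\sigma\tau\omega(r)\}$. By (3), $R$ is finite, is positive when $\sigma>0$, and tends to zero with $\sigma\tau$. Monotonicity gives $R^2\le\sigma\tau\omega(R)$, and a strict inequality would persist slightly beyond $R$. Therefore, using (3) again,

$$R^2=\sigma\tau\,\omega(R),\qquad \sigma\tau\,\omega(r)\le R(R+r)\quad(r\ge0).\tag{4}$$

> **Theorem 1 (tracking law).** For every $S$, every $\sigma,\tau>0$ and every $\nu\ge0$,
> $$10^{-5}\,\omega(R+\nu)\ \le\ \mathcal E(\sigma,\tau,\nu)\ \le\ 4000\,\omega(R+\nu).$$
> If $\pi$ is linear and only LTI plants are allowed, the same holds with $30$ in place of $4000$.

The intuition is as follows. Estimating $d$ over a window of length $T$ incurs a drift error $\sigma T$. During that window the input must move by about $\omega(\sigma T)$. The resulting transient corrupts the estimate by $\tau\omega(\sigma T)/T$. These two errors balance at $\sigma T=R$.

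Sections 3 and 4 prove the theorem.

## 3. The lower bound

**Theorem 2.** Let $\sigma>0$ and $n=0$. Fix a controller and any plant $\mathsf P_0$ of lag at most $\tau/2$. There is a $\sigma$-Lipschitz disturbance in $D$ that causes tracking error at least $\omega(R)/60000$ on one of two plants:

* $\mathsf P_0$ itself;
* $\mathsf P_0$ in parallel with a suitable stable four-state LTI system that has zero steady-state gain and lag at most $\tau/2$.

**Proof.** We build a resonance that turns the controller's own motion into an apparent disturbance.

*Step 1: a segment.* Let $r=R/400$, so that $\omega(r)\ge\omega(R)/400$. Choose $a,c\in D$ with $|a-c|\le r$ and $|S(a)-S(c)|\ge\frac23\omega(r)$. Let $b$ be their midpoint. After exchanging $a$ and $c$ if necessary,

$$\Delta:=|S(a)-S(b)|\ge\omega(r)/3.$$

For $\vartheta\in[0,2]$, the point $a+\vartheta(b-a)$ lies in $D$. Measure time in units of $T=26r/\sigma$. Then any $52$-Lipschitz function $\vartheta$ with values in $[0,2]$ defines an admissible disturbance.

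*Step 2: the first experiment.* Call the intervals $[-\pi/3,\pi/3]+2\pi\mathbb Z$ *plateaus*, and let $\chi$ be their indicator. Set

$$\vartheta_1(t)=\min\{1,\ 50\operatorname{dist}(t,\text{plateaus})\},\qquad d_1=a+\vartheta_1(b-a).$$

Call the intervals where $0<\vartheta_1<1$ *ramps*. Let $(u,y)$ be a closed-loop solution for $\mathsf P_0$ and $d_1$. Since $\Delta/50\ge\omega(R)/60000$, we are done unless

$$|u(t)-S(d_1(t))|\le\Delta/50\qquad(t\ge t_0)\tag{5}$$

for some $t_0$. Assume (5), and define

$$z(t)=\frac{\langle u(t)-S(b),\,S(a)-S(b)\rangle}{\Delta^2}\quad(t\ge0),\qquad z(t)=\chi(t)\quad(t<0).$$

The function $z$ is bounded. Outside $[0,t_0]$, inequality (5) and $\omega(r)\le3\Delta$ give

$$|z-\chi|\le\tfrac1{50}+3\cdot\mathbf 1_{\rm ramps}.\tag{6}$$

The right side is periodic, with mean less than $1/25$.

*Step 3: the resonance.* For a small $\gamma>0$, put

$$\phi(s)=\frac{2\pi}{\sqrt3}\Big(\sin s+\frac14\sin2s\Big),\qquad H(s)=\gamma e^{-\gamma s}\phi(s),\qquad \xi(t)=\int_0^\infty H'(s)z(t-s)\,ds.$$

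We have $|\phi|<5$, $|\phi'|<6$ and $|\phi''|<8$. Direct integration gives

$$\frac1{2\pi}\int_0^{2\pi}\phi'(s)\chi(t-s)\,ds=Q(t):=\cos t+\tfrac14\cos2t=\tfrac12(1+\cos t)^2-\tfrac34.$$

Replacing $\phi'$ by $\phi''$ gives $Q'(t)$.

For a bounded $2\pi$-periodic function $v$, integration by parts shows that $\int_0^\infty\gamma e^{-\gamma s}v(s)\,ds$ differs from the mean of $v$ by $O(\gamma\sup|v|)$. Also,

$$H'=\gamma e^{-\gamma s}(\phi'+O(\gamma)),\qquad H''=\gamma e^{-\gamma s}(\phi''+O(\gamma)).$$

The function $\xi$ is Lipschitz, with $\dot\xi(t)=H'(0)z(t)+\int_0^\infty H''(s)z(t-s)\,ds$ almost everywhere.

Split $z=\chi+(z-\chi)$ and apply (6). The interval $[0,t_0]$ contributes $O(\gamma)$, because $u$ does not depend on $\gamma$. Uniformly in $t$, we obtain

$$|\xi-Q|\le\tfrac6{25}+O(\gamma),\qquad|\dot\xi-Q'|\le\tfrac8{25}+O(\gamma).$$

Since $|Q'|\le3/2$, we can fix $\gamma$ so that $|\xi-Q|<1/4$ and $|\dot\xi|\le2$.

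*Step 4: the second experiment.* Let $\vartheta_2=\vartheta_1+\xi$, which is $52$-Lipschitz. The even function $Q$ decreases on $[0,\pi]$, with

$$Q(0)=\tfrac54,\qquad Q(\pi/3)=\tfrac38,\qquad Q(\pi)=-\tfrac34.$$

Hence:

* on plateaus, $\vartheta_1=0$ and $\xi\in[1/8,3/2]$;
* on ramps, $Q\ge3/8-3/100$, so $\xi\in[0,5/8]$;
* elsewhere, $\vartheta_1=1$ and $\xi\in[-1,5/8]$.

Thus $\vartheta_2\in[0,2]$, and $d_2=a+\vartheta_2(b-a)$ is admissible.

Let $\mathsf P_1$ be $\mathsf P_0$ with $-(b-a)\xi$ added to its output. This signal is the response to $u$, from a suitable initial state, of an LTI system with poles $-\gamma\pm i$ and $-\gamma\pm2i$. Its step response is

$$-H(t)\,(b-a)(S(a)-S(b))^\top/\Delta^2.$$

So its steady-state gain is zero. In the original time units its lag is at most

$$\frac{r}{2\Delta}\cdot5T\le\frac{195\,r^2}{\sigma\omega(r)}\le\frac{195}{400}\,\frac{R^2}{\sigma\omega(R)}<\frac\tau2.$$

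Since $d_2-(b-a)\xi=d_1$, the *same* pair $(u,y)$ is a closed-loop solution for $\mathsf P_1$ and $d_2$.

On each plateau, $\xi>1$ at the center and $\xi<1$ at the ends. Thus $\xi=1$ at some time, and then $d_1=a$ while $d_2=b$. By (5), $|u-S(d_2)|\ge49\Delta/50$ at arbitrarily late times. ∎

To treat noise, take $a,b\in D$ with $|a-b|\le\nu$. The constant pairs $(d,n)=(a,0)$ and $(b,a-b)$ give the same measurements, so $\mathcal E\ge\omega(\nu)/2$. Hence

$$\omega(R+\nu)\le\omega(R)+\omega(\nu)\le60002\,\mathcal E.$$

For $\mathsf P_0$ we may take the static plant $e=0$. In the LTI case we take $\Pi/(1+\theta s)$ with small $\theta$. This proves the lower bounds in Theorem 1.

## 4. Two optimal controllers

Both controllers keep an estimate $\hat d\in D$, initialized arbitrarily, and apply $u=S(\hat d)$. For a *scale* $r>0$ with window length $T(r)$, define

$$\bar\eta_r(t)=\operatorname{proj}_D\Big(\frac1{T(r)}\int_{t-T(r)}^t\big(y-\pi(u)\big)\,ds\Big).$$

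Projection is nonexpansive, so

$$|\bar\eta_r(t)-d(t)|\le\frac{\sigma T(r)}2+\nu+\frac1{T(r)}\Big|\int_{t-T(r)}^te\,ds\Big|.\tag{7}$$

Write $X(t)=|\hat d(t)-d(t)|$, so that $|u-S(d)|\le\omega(X)$.

### 4.1 Unknown disturbance speed

Fix a top scale $r_0>0$. The scales are $2^{-i}r_0$ for $i\ge0$, and the $i$-th is available from time $i$ onward. Let

$$T(r)=64\,\tau\,\omega(r)/r.$$

By (3), $T(2r)\le T(r)$. Thus large corrections may be made quickly, and small ones wait longer.

> **Controller A.** Hold $\hat d$ constant between moves. An available scale $r$ *fires* at time $t$ if at least $T(r)$ has elapsed since the last move (or since time $0$) and $|\bar\eta_r(t)-\hat d|\ge r$. As soon as some scale fires, take the largest such $r$ and move $\hat d$ a distance $r$ toward $\bar\eta_r(t)$.

This is well defined. The averages are continuous, finitely many scales are available on bounded intervals, and moves are at least $T(r_0)$ apart.

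**Theorem 3.** Consider any plant of lag at most $\tau$, and any $\sigma,\nu\ge0$ with $1100(R+\nu)\le r_0$. If $R+\nu>0$, Controller A eventually achieves

$$X(t)\le4000(R+\nu),\qquad|u(t)-S(d(t))|\le4000\,\omega(R+\nu).$$

If $\sigma=\nu=0$, then $\hat d\to d$.

The controller uses neither $\sigma$ nor $\nu$. The bound does not depend on $r_0$, which may be arbitrarily large.

**Proof.** Call a scale $\rho$ *good* if $\rho\ge1100(R+\nu)$. By (4), a good scale satisfies

$$\sigma T(\rho)\le\frac{64R(R+\rho)}\rho\le65R\le\frac\rho{16},\qquad\nu\le\frac\rho{64}.\tag{8}$$

*Claim.* Suppose $\rho$ is good and all moves after some time $t_*$ have scale at most $2\rho$. Then eventually $X\le27\rho/16$ and all moves have scale at most $\rho$.

The hypothesis is automatic for $\rho=r_0$, and the conclusion supplies it for $\rho/2$. So the claim applies to every good scale. If $R+\nu>0$, the smallest good scale is below $2200(R+\nu)$, and the theorem follows from (3). If $R+\nu=0$, all scales are good, so $X\to0$. It remains to prove the claim.

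*Step 1: the averages become accurate.* A move of scale $r$ changes $u$ by at most $\omega(r)=rT(r)/(64\tau)$. It comes at least $T(r)$ after the previous move. In any interval of length $T$, the moves after $t_*$ therefore contribute at most

$$\omega(2\rho)+\frac{\rho T}{32\tau}$$

to the variation of $u$. The first term accounts for the first move in the interval.

Integrate (2) and apply Fubini's theorem. The term $e_0$ and the finitely many earlier moves contribute $o(1)$ as $t\to\infty$. For each scale $r\ge\rho$,

$$\frac1{T(r)}\int_{t-T(r)}^t|e|\le\frac{\tau\omega(2\rho)}{T(r)}+\frac\rho{32}+o(1)\le\frac r{16}+o(1).$$

By (8), the other terms in (7) sum to at most $3r/64$. There are finitely many scales $r\ge\rho$. So for all large $t$ they are all available and satisfy

$$|\bar\eta_r(t)-d(t)|\le r/8.\tag{9}$$

Consider only such times from now on.

*Step 2: the estimate approaches $d$.* If $T(\rho)$ has elapsed since the last move and $\rho$ does not fire, then $X<9\rho/8$ by (9). This proves the claim if there are finitely many moves.

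Otherwise, let $X_j$ be the value of $X$ just after move $j$. Until the next move, (8) gives

$$X\le\max\{X_j+\rho/16,\ 9\rho/8\}.\tag{10}$$

Let the next move have scale $r$, and let $X^-$ and $\hat d^-$ be the values just before it.

* If $r\ge\rho$, then (9) gives
$$X_{j+1}\le|\bar\eta_r-\hat d^-|-r+r/8\le X^--3r/4.$$
* If $r\le\rho/2$, then at least $T(r)\ge T(\rho)$ has elapsed and $\rho$ did not fire. Thus $X_{j+1}\le9\rho/8+\rho/2$.

In both cases,

$$X_{j+1}\le\max\{X_j-11\rho/16,\ 13\rho/8\}.$$

So eventually $X_j\le13\rho/8$, and then $X\le27\rho/16$ by (10). By (9), a scale $r\ge2\rho$ can fire only when $X\ge7r/8\ge28\rho/16$. Such scales therefore stop firing. ∎

### 4.2 Completely unknown dynamics

Now suppose that a speed bound $\sigma>0$ is known, and set $T(r)=r/\sigma$.

> **Controller B.** At each time $t_j=\sqrt j$, $j\ge1$, find the largest power of two $r\in[1/t_j,\ \sigma t_j/2]$ with $|\bar\eta_r(t_j)-\hat d|\ge2r$. Until $t_{j+1}$, move $\hat d$ toward $\bar\eta_r(t_j)$ at speed $2\sigma$, stopping on arrival. If there is no such $r$, hold $\hat d$.

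**Theorem 4.** On every LTI plant with steady-state gain $\Pi$, Controller B has tracking error at most $30\,\omega(R+\nu)$. Here $R$ is computed from any bound $\tau$ on that plant's lag. The controller uses none of $\tau,\nu,\omega$.

**Proof.** Extend $u$ by $u(0)$ to negative times. We have $e=CA^{-1}\dot x$ and

$$CA^{-1}x(t)=\zeta(t)+\int_0^\infty Ce^{As}A^{-1}B\,u(t-s)\,ds,\qquad\zeta(t)\to0.$$

Since $\hat d$ is $2\sigma$-Lipschitz, $|u(s)-u(s-T)|\le2\omega(\sigma T)$ for all $s$. Hence

$$\Big|\int_{t-T}^te\Big|\le2\tau\omega(\sigma T)+|\zeta(t)|+|\zeta(t-T)|.$$

Let $\rho$ be the power of two with $5(R+\nu)\le\rho<10(R+\nu)$. By (7) and (4), for large $t$ and uniformly in $\rho\le r\le\sigma t/2$,

$$|\bar\eta_r(t)-d(t)|\le\frac r2+\nu+2R\Big(1+\frac Rr\Big)+o(1)\le0.98\,r+o(1)\le r.$$

Put $h_j=t_{j+1}-t_j$. Suppose $j$ is large and $X(t_j)\ge3\rho$. Then $\rho$ passes the test, so the selected scale satisfies $r\ge\rho$ and

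$$|\bar\eta_r-d|\le\tfrac12|\bar\eta_r-\hat d|.$$

The direction of motion is therefore within $30^\circ$ of $d-\hat d$. The target is at distance at least $2\rho$, so it is not reached. Consequently

$$X(t_{j+1})\le X(t_j)-\sqrt3\,\sigma h_j+\sigma h_j+O(h_j^2)\le X(t_j)-\sigma h_j/2.$$

On any interval $[t_j,t_{j+1}]$, $X$ grows by at most $3\sigma h_j$. Since $h_j\to0$ and $\sum h_j=\infty$, we get $\limsup X\le3\rho<30(R+\nu)$. Now apply (3). ∎

Theorems 3 and 4 complete the proof of Theorem 1. In particular, for LTI plants and a known speed bound, knowing $\tau$ improves the worst-case error by at most a universal factor.

## 5. Consequences

In this section and the next, $\nu=0$. The symbol $\asymp$ means equality up to universal constant factors.

**Corollary 5.** Let $K\in(0,\infty]$ be the Lipschitz constant of $S$. Then

$$\lim_{\sigma\tau\to0}\frac{\omega(R)}{\sigma\tau}=K^2.$$

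Thus tracking error $O(\sigma)$ is achievable if and only if $S$ is Lipschitz. In that case $\mathcal E\asymp K^2\sigma\tau$ for small $\sigma\tau$.

**Proof.** We have $K=\sup_s\omega(s)/s$. Since $\omega(r)\ge\omega(s)/\lceil s/r\rceil$, it follows that $\omega(r)/r\to K$ as $r\to0$. By (4), $\omega(R)/(\sigma\tau)=(\omega(R)/R)^2$. ∎

This covers smooth strongly convex problems with any number of linear constraints, including the power-flow problem of [1]. Indeed, the projection of $z$ onto $\{u:Mu\le b\}$ is Lipschitz in $(z,b)$ wherever that set is nonempty [14]. So $S(d)$ is the fixed point of a projected gradient step that is a uniform contraction in $u$ and Lipschitz in $d$.

For an arbitrary nonconvex or discrete problem with a bounded input set $U$, (4) gives $R\le\sqrt{\sigma\tau\operatorname{diam}U}$. Controller A satisfies the input constraints at all times. Eventually its input is exactly optimal for a disturbance within $4000R$ of the true one.

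### Convex constraints

Let $\pi(u)=\Pi u$. Let $F,G$ be closed, proper and convex, with $F$ being $m$-strongly convex. Suppose each $d\in D$ has a multiplier $\lambda$ satisfying

$$\lambda\in\partial G(\Pi S(d)+d),\qquad-\Pi^\top\lambda\in\partial F(S(d)),\qquad|\lambda|\le\Lambda.\tag{11}$$

**Corollary 6 (cube-root law).** Under (11), $\omega(R)\le(4\Lambda^2\sigma\tau/m^2)^{1/3}$. There is a fixed problem of this kind, with two inputs, for which $\mathcal E\asymp(\sigma\tau)^{1/3}$ as $\sigma\tau\to0$.

**Proof.** Write $\delta$ for differences between the solutions at two disturbances. Monotonicity of subdifferentials gives

$$m|\delta u|^2\le-\langle\delta\lambda,\Pi\delta u\rangle\le\langle\delta\lambda,\delta d\rangle\le2\Lambda|\delta d|.$$

Thus $\omega(R)^4\le4\Lambda^2R^2/m^2$, and (4) gives the upper bound.

For sharpness, let $y=u+d$ and $D=[-1,1]^2$, and consider

$$\min\ \tfrac12u_1^2+\tfrac12(u_2-1)^2\quad\text{subject to}\quad u_2\le0,\quad y_2+\tfrac12y_1^2\le0.$$

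The point $u=(0,-3)$ is strictly feasible uniformly on $D$, so the multipliers are bounded. For $0<s\le1$, the optimality conditions give

$$S(s,-s^2/2)=(0,0),\qquad S(s,-s^2/8)=(-s/2,0).$$

Hence $\omega(r)\ge\sqrt{2r/3}$ for $r\le3/8$. By (4), $\omega(R)\ge(4\sigma\tau/9)^{1/3}$ for small $\sigma\tau$. ∎

The worst-case rates can also be attained without evaluating $S$.

**Proposition 7.** Let $F$ be $m$-strongly convex with Lipschitz gradient, and let the plant have lag at most $\tau$.

(a) Suppose $G$ is convex with $L$-Lipschitz gradient. Put $K_0=\frac12\sqrt{L/m}$ and $T=4K_0\tau$, and take any $\alpha\ge1/(mK_0\tau)$. The controller

$$T\dot{\hat d}=y-\Pi u-\hat d,\qquad\dot u=-\alpha\big(\nabla F(u)+\Pi^\top\nabla G(\Pi u+\hat d)\big)$$

has tracking error at most $2L\sigma\tau/m$.

(b) Suppose instead that (11) holds and $\sigma>0$. Apply the same controller to the Moreau envelope of $G$ with parameter $1/L$, where $L=\frac14\big(m\Lambda^2/(\sigma\tau)^2\big)^{1/3}$. Its tracking error for the original problem is at most $\frac32(\Lambda^2\sigma\tau/m^2)^{1/3}$.

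The order in (a) is optimal. The scalar problem $F=mu^2/2$, $G=Ly^2/2$, $\Pi=\sqrt{m/L}$ has $S(d)=-K_0d$.

**Proof.** (a) Let $\Phi(u,d)=\nabla F(u)+\Pi^\top\lambda$, where $\lambda=\nabla G(\Pi u+d)$. Cocoercivity of $\nabla G$ gives

$$\langle\delta u,\delta\Phi\rangle\ge m|\delta u|^2+\frac{|\delta\lambda|^2}L-\langle\delta\lambda,\delta d\rangle\ge m\big(|\delta u|^2-K_0^2|\delta d|^2\big).\tag{12}$$

So $S$, now defined on all of $\mathbb R^p$, is $K_0$-Lipschitz. Apply (12) to a trajectory and its time shift, integrate, and let the shift tend to zero. This gives

$$|\dot u(t)|^2\le e^{-2\alpha mt}|\dot u(0)|^2+2\alpha mK_0^2\int_0^te^{-2\alpha m(t-s)}|\dot{\hat d}(s)|^2ds.$$

Let $\mathcal L$ be the filter $1/(1+Ts)$. Up to decaying terms,

$$\hat d-d=\mathcal Le-T\mathcal L\dot d,\qquad\dot{\hat d}=\mathcal L\dot d+(e-\mathcal Le)/T.$$

Write $[v]$ for the essential limit superior of $|v(t)|$. Then

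$$[\dot{\hat d}]\le\sigma+2[e]/T,\qquad[e]\le\tau[\dot u]\le\tau K_0[\dot{\hat d}].$$

The loop gain is $1/2$. The same inequalities hold for suprema over $[0,t]$, up to additive constants independent of $t$, so these quantities are finite. Hence $[\dot{\hat d}]\le2\sigma$ and $[\hat d-d]\le6K_0\sigma\tau$.

By (12) again,

$$\tfrac d{dt}|u-S(\hat d)|\le-\alpha m|u-S(\hat d)|+K_0|\dot{\hat d}|,$$

so $[u-S(\hat d)]\le2K_0^2\sigma\tau$. The total error is at most $8K_0^2\sigma\tau=2L\sigma\tau/m$.

(b) Let $u_L,\lambda_L$ solve the smoothed problem at $d$. Then $\lambda_L\in\partial G(\Pi u_L+d-\lambda_L/L)$. Monotonicity gives

$$m|u_L-S(d)|^2\le\langle\lambda-\lambda_L,\lambda_L\rangle/L\le\Lambda^2/(4L).$$

Add the bias $\Lambda/(2\sqrt{mL})$ to the bound in (a) and substitute $L$. ∎

## 6. When a decay rate is known

A bound on the lag allows slow modes of small amplitude, and Theorem 2 uses them. Knowing an exponential envelope changes the law, as follows.

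**Proposition 8.** Let $\sigma>0$, and allow all plants that satisfy (2) with $k(t)=\Gamma e^{-t/\theta}$. Let $R_\theta$ be the largest solution of

$$r\,e^{r/(\sigma\theta)}=\Gamma\omega(r).$$

If $R_\theta\ge3\sigma\theta$, the minimax error lies between $\omega(R_\theta)/48$ and $5\omega(R_\theta)$.

**Proof.** The largest solution exists by the argument for (4). Put $T=R_\theta/\sigma\ge3\theta$.

*Upper bound.* Read $y-\pi(u)$ at time $(2j-\frac12)T$ and project it onto $D$. Apply $S$ to the result from time $2jT$ until the next update. Let $X_j$ be the error of this projected reading. By (3), the $j$-th input jump is at most

$$\omega(R_\theta)\big(3+(X_j+X_{j-1})/R_\theta\big).$$

Also,

$$\omega(R_\theta)\sum_{i\ge1}k\big((2i-\tfrac12)T\big)=R_\theta\frac{e^{-T/(2\theta)}}{1-e^{-2T/\theta}}\le\frac{R_\theta}4.$$

By (2), the running maximum of $X_j$ is bounded, and $\bar X=\limsup X_j$ satisfies $\bar X\le(3R_\theta+2\bar X)/4$. So $\bar X\le\frac32R_\theta$. The reading in use is at most $\frac52T$ old, so it is eventually within $5R_\theta$ of $d(t)$.

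*Lower bound.* Let $h=T/6$. Choose $a,b\in D$ with $|a-b|\le R_\theta/6$ and $\Delta=|S(a)-S(b)|\ge\omega(R_\theta)/12$. Let $d_1,d_2$ be piecewise linear and $4h$-periodic. At times $0,h,2h,3h$, let $d_1$ take the values $a,b,b,b$ and $d_2$ the values $a,b,a,b$.

Run the controller on the static plant with $d_1$. We are done unless its error is below $\Delta/4$. In that case $J_i:=|u(4ih+h)-u(4ih)|\ge\Delta/2$ for all $i\ge i_0$, for some $i_0$.

Define a second plant by $e=d_1-d_2$ before period $i_0$, and by

$$e=(d_1-d_2)\min\{1,2J_i/\Delta\}$$

during period $i\ge i_0$. In that period $d_1-d_2$ vanishes outside $4ih+[h,3h]$, so the plant is causal. It satisfies (2) because

$$2|a-b|/\Delta\le4R_\theta/\omega(R_\theta)\le k(3h).$$

With disturbance $d_2$ it produces the same $(u,y)$. At times $4ih+2h$ the error is eventually at least $3\Delta/4$. ∎

If $e^3<\Gamma K<\infty$, the error for small $\sigma$ is of order $K\sigma\theta\log(\Gamma K)$. If $K=\infty$, then $\omega(R_\theta)/\sigma\to\infty$. Linear tracking therefore requires a Lipschitz solution map in this class too.

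## 7. The rank condition of [1]

Consider the plant $\dot x=Ax+Bu+B_ww$, $y_i=C_ix+D_{iw}w$, with $A$ Hurwitz and $\Pi_i=-C_iA^{-1}B$. The steady-state cost is $f(u)+h(y_1)+g(y_2)$. Here $f$ is $m$-strongly convex, $h$ is convex, and both have Lipschitz gradients. The function $g$ is closed, proper and convex, with Moreau envelope $M_{\mu g}$.

The controller of [1], with gain $\varepsilon$, is

$$\dot u=-\varepsilon\big(\nabla f(u)+\Pi_1^\top\nabla h(y_1)+\Pi_2^\top q\big),\qquad\dot\lambda=\varepsilon\mu(q-\lambda),\qquad q=\nabla M_{\mu g}(y_2+\mu\lambda).\tag{13}$$

Its guarantee in [1] assumes $\Pi_2\Pi_2^\top\succ0$.

**Theorem 9.**

(a) For every $\Pi_2$ and every $\mu>0$, there is $\varepsilon^*>0$, independent of $g$ and $w$, with the following property. If $0<\varepsilon<\varepsilon^*$, $w$ is constant and a primal–dual optimum exists, then every closed-loop trajectory converges to a primal–dual optimum and its steady state.

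(b) There is a problem with one input, two linear constraints and a $1$-Lipschitz solution map on which (13) has tracking error $\sqrt{\sigma/(8\varepsilon)}$ for some admissible disturbance and initial state. This holds for all $\varepsilon,\mu>0$, all $0<\sigma\le\varepsilon\mu^2/2$, and every LTI plant with the given gain.

**Proof.** (a) Rescale time so that $\varepsilon$ disappears from (13) and multiplies $\dot x$. Then

$$q=\lambda+\dot\lambda/\mu\in\partial g(y_2-\dot\lambda),$$

so the equilibria are exactly the primal–dual optima. Let tildes denote deviations from one of them, and put

$$\psi=\tilde x+A^{-1}B\tilde u,\qquad v=\Pi_2^\top\tilde\lambda,\qquad N=|\tilde u|+|\dot\lambda|+|\psi|.$$

Below, $c$ denotes constants independent of $\varepsilon$, $g$ and $w$. We have

$$\tilde y_i=\Pi_i\tilde u+C_i\psi,\qquad\dot\psi=A\psi/\varepsilon+A^{-1}B\dot u,\qquad|\dot u+v|\le cN.$$

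Monotonicity of $\nabla h$ and $\partial g$ gives

$$\tfrac12\tfrac d{dt}\big(|\tilde u|^2+|\tilde\lambda|^2\big)\le-m|\tilde u|^2-|\dot\lambda|^2/\mu+c|\psi|N+\langle\tilde\lambda,C_2\psi\rangle.$$

Without the rank condition, $v$ does not control $\tilde\lambda$, so the last term cannot be absorbed. However, $\psi=\varepsilon A^{-1}\dot x$, so we can integrate it by parts. Let $A^\top W+WA=-I$ and define

$$V=\tfrac12|\tilde u|^2+\tfrac12|\tilde\lambda|^2-\varepsilon\langle\tilde\lambda,C_2A^{-1}\tilde x\rangle+\kappa\langle\tilde u,v\rangle+\psi^\top W\psi.$$

That term cancels in $\dot V$, leaving

$$\dot V\le-m|\tilde u|^2-\frac{|\dot\lambda|^2}\mu-\kappa|v|^2-\frac{|\psi|^2}\varepsilon+c\big(|\psi|N+|\psi||v|+\kappa N|v|+(\kappa+\varepsilon)N^2\big).$$

Choose $\kappa>0$ small, and then $\varepsilon^*$ small. By Young's inequality, $V$ is a positive definite quadratic form and $\dot V\le-c'(N^2+|v|^2)$ for some $c'>0$.

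Trajectories are therefore bounded. The vector field is Lipschitz, so Barbalat's lemma gives $N\to0$ and $v\to0$. Every limit point is thus an equilibrium. The function $V$ centered at that equilibrium is nonincreasing and tends to zero along a subsequence. Hence the whole trajectory converges to it.

(b) Take $f=\frac12(u-1)^2$, $h=0$, $\Pi_2=(1,1)^\top$, and the componentwise constraint $y_2\le0$. With an output disturbance $d$, we have

$$S(d)=\min\{1,-d_1,-d_2\},\qquad q=\max\{\lambda+y_2/\mu,0\}.$$

Put $\alpha=\sqrt{\sigma/(8\varepsilon)}\le\mu/4$ and $\Omega=4\varepsilon\alpha$. Let

$$d=\alpha\cos(\Omega t)\,(1,-1),\qquad x=0,\qquad u=0,\qquad\lambda=\tfrac12(1,1)+\tfrac14\sin(\Omega t)\,(1,-1).$$

Then $|\dot d|\le\sigma$, $q=\lambda+d/\mu\ge0$, $q_1+q_2=1$ and $\dot\lambda=\varepsilon d$. So this is an exact closed-loop solution. Since $S(d)=-\alpha|\cos\Omega t|$, its tracking error is $\alpha$. ∎

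On the problem in (b), Controller A has error $O(\sigma\tau)$. The square-root loss therefore comes from the primal–dual controller itself.

## 8. Scope

The constants are not optimized. The results concern asymptotic error, and do not enforce output constraints during transients. Controllers A and B evaluate $S$, and we do not charge for that computation.

If the costs also depend on a measured time-varying parameter, append that parameter to both $d$ and $y$. Theorems 3 and 4 then apply with the joint speed and modulus. The matching lower bound is proved for variation that enters through the disturbance.
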